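# The Burchnall–Chaundy eliminant in $q$-Heisenberg algebras defines a single rational curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jeu, Svensson and Silvestrov proved that the eliminant of two commuting elements of the $q$-Heisenberg algebra gives a finite list of annihilating curves when $q\ne0$ is not a root of unity. We show that these curves all coincide and that the curve has a polynomial parametrization. Up to an explicit factor, the eliminant is a power of an ordinary resultant, and every commuting pair is conjugate to a pair of polynomials in one operator. We determine exactly which curves, and which centralizers, occur. We also settle the cases of roots of unity and of $q=0$. Over an algebraically closed field, the rationality theorem holds in every Ore extension of $K[X]$ with injective twist, except the Weyl algebra.

## 1. Introduction

### Setting

Let $R$ be a commutative ring, $\sigma$ an endomorphism of $R$, and $\delta$ a $\sigma$-derivation. The Ore extension $R[D;\sigma,\delta]$ is the free left $R$-module on $1,D,D^2,\dots$ with $Da=\sigma(a)D+\delta(a)$. The *order* of an element is its degree in $D$. Let
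$$P=\sum_{j=0}^m p_jD^j,\qquad Q=\sum_{j=0}^n q_jD^j$$
have orders $m,n\ge1$. Their *eliminant* $\Delta\in R[\lambda,\mu]$ is the determinant whose rows list the coefficients of $1,D,\dots,D^{m+n-1}$ in
$$D^k(P-\lambda)\quad(0\le k<n),\qquad\text{followed by}\qquad D^l(Q-\mu)\quad(0\le l<m).$$

Let $K$ be any field and $q\in K$. The $q$-Heisenberg algebra
$$H_K(q)=K\langle X,D\rangle/(DX-qXD-1)$$
is the Ore extension of $K[X]$ with $\sigma(X)=qX$ and $\delta(X)=1$. In this case write $\Delta=\sum_i\Delta_i(\lambda,\mu)X^i$. We say that the eliminant method *succeeds* for $P,Q$ if $\Delta\neq0$ and $\Delta_i(P,Q)=0$ for all $i$.

Put $\{k\}=1+q+\dots+q^{k-1}$. Call $q\ne0$ *free* if $\{k\}\neq0$ for all $k\ge1$. Otherwise call it *torsion*, and let $\ell$ be the least $k\geq 1$ with $\{k\}=0$.

A *polynomial curve* is an irreducible plane curve parametrized by $t\mapsto(u(t),v(t))$, with $u,v\in K[t]$ not both constant.

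### Previously known results

- For free $q$, commuting elements of $H_K(q)$ are algebraically dependent (Hellström–Silvestrov [HS]; see also Mazorchuk [Ma]).
- The main theorem of de Jeu, Svensson and Silvestrov [JSS] says that the eliminant method succeeds for free $q$. It does not say how the $\Delta_i$ are related to each other or to the minimal relation. The case $q=0$ is left open in [JSS], and the torsion case is raised in [SSJ].
- Richter and Silvestrov [RS1] showed that only one curve arises when $P$ and $Q$ lie in the subalgebra $K[XD]$. In [RS2] they extended the determinant method to Ore extensions of a domain $R$ with $\sigma$ injective. Their annihilating polynomial has coefficients in $R$, and is not asserted to have constant coefficients. See also [La] and the survey [Ri].
- For differential operators in characteristic zero, it is classical that the eliminant is, up to a factor, a power of the minimal relation; see [PRZ].
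- Centralizers in these algebras are known, under various hypotheses, to be commutative and one-dimensional [Ma, BS, RS3]. For the quantum plane $DX=qXD$ with $q$ not a root of unity, Makar-Limanov [ML] proved that centralizers of non-scalar elements embed in a polynomial ring in one variable.
- In the complex Weyl algebra $H_{\mathbb C}(1)$, curves of positive genus occur (Dixmier [Di]).

To my knowledge, it was not known which curves or which centralizers occur in $H_K(q)$.

### New results

**Theorem A (one curve).** *Let $F$ be a field, $\sigma$ any endomorphism of $F$, $\delta$ any $\sigma$-derivation, and $C=\{a:\sigma a=a,\ \delta a=0\}$ the field of constants. Let $P,Q\in F[D;\sigma,\delta]$ commute and have orders $m,n\ge1$. Then the ideal $\{g\in C[\lambda,\mu]:g(P,Q)=0\}$ is generated by an irreducible polynomial $f$ that is monic in $\mu$, and*
$$\Delta=(-1)^{m(n+1)}\Big(\prod_{k=0}^{n-1}\sigma^k(p_m)\Big)\,f(\lambda,\mu)^r,\qquad r=\frac m{\deg_\mu f}=\frac n{\deg_\lambda f}.\tag{1}$$

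**Corollary A′.** *Let $q\neq0$, and let $P,Q\in H_K(q)$ commute and have positive orders.*

1. *The eliminant method succeeds if and only if $P,Q$ are algebraically dependent over $K$, which is always so for free $q$. In that case $f\in K[\lambda,\mu]$, and every $\Delta_i$ is a scalar multiple of $f^r$.*
2. *If $q$ is torsion, divide $\Delta$ by the greatest common divisor of its coefficients in $K[X]$. The quotient has coefficients in the central subring $K[X^\ell]$, and it annihilates $(P,Q)$.*

The principal result is the following.

**Theorem B (rationality).** *Let $S=K(X)[D;\sigma,\delta]$, where $\sigma$ and $\delta$ are $K$-linear. Let $P\in S$ have positive order. Let $\mathcal A\ni P$ be a $K$-subalgebra of $S$, each of whose elements commutes with $P$ and is algebraically dependent with $P$ over $K$. Assume one of the following.*

- (I) *$\sigma\ne\mathrm{id}$, and the rational map $\sigma(X)$ has a fixed point in $\mathbb P^1(K)$.*
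- (II) *$\sigma=\mathrm{id}$, $\delta=h\,\frac{d}{dX}$ where $h\in K[X]$ has a root in $K$, and the elements of $\mathcal A$ have polynomial coefficients.*

*Then there are $W\in S\setminus\{0\}$, an element $L\in S$ of positive order, and an isomorphism $G\mapsto u_G$ of $\mathcal A$ onto a subalgebra of finite codimension in $K[t]$, such that*
$$WG=u_G(L)\,W\qquad\text{for all }G\in\mathcal A .$$

The fixed point in (I) exists whenever $\sigma(X)$ is a polynomial or $K$ is algebraically closed. Hence, for algebraically closed $K$, the theorem covers every $K$-linear Ore extension of $K[X]$ with injective $\sigma$, except when $\sigma=\mathrm{id}$ and $\delta(X)\in K^*$. That exception is the Weyl algebra, and Dixmier's examples show that it cannot be removed.

**Corollary B′.** *Let $q\ne0,1$. Let $P,Q\in H_K(q)$ commute, have orders $m,n\geq1$, and be algebraically dependent over $K$ (automatic if $q$ is not a root of unity). Then there are $u,v\in K[t]$, $\kappa\in K^*$ and nonzero $W,L\in K(X)[D;\sigma,\delta]$ such that*
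$$WP=u(L)W,\qquad WQ=v(L)W,$$
$$\Delta=\kappa\prod_{k=0}^{n-1}p_m(q^kX)\cdot\operatorname{Res}_t\big(u(t)-\lambda,\ v(t)-\mu\big)^{\operatorname{ord}L}.$$
*The curves that arise from such pairs are exactly the polynomial curves other than horizontal and vertical lines.*

**Theorem C (classification of centralizers).** *Let $q\neq0$ not be a root of unity. Up to isomorphism, the centralizers of non-scalar elements of $H_K(q)$ are exactly the $K$-subalgebras of $K[t]$ other than $K$.*

For $q=0$, let $\varepsilon_0:H_K(0)\to K[z,z^{-1}]$ be the homomorphism $X\mapsto z$, $D\mapsto z^{-1}$.

**Theorem D (the case $q=0$).** *Let $P,Q\in H_K(0)$ commute and have orders $m\ge n\ge1$.*

- (a) *There are an irreducible $f\in K[\lambda,\mu]$ defining a polynomial curve and a nonzero $g\in K[\lambda]$ such that $g(P)f(P,Q)=0$.*
- (b) *If $p_m(0)\neq0$, then $f(P,Q)=0$, and (1) holds after rescaling $f$. In particular, the method succeeds.*
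- (c) *Suppose $p_m(0)=0$.*
  - *If $n\ge2$, then $\Delta=0$.*
  - *If $m>n=1$, the method succeeds if and only if $\varepsilon_0(Q)\in K$.*
  - *If $m=n=1$, it succeeds if and only if $1,P,Q$ are linearly dependent over $K$.*

For example, $P=XD$ and $Q=X^2D$ commute in $H_K(0)$, and $\Delta=X\mu-X^2\lambda$. Neither nonzero $\Delta_i$ annihilates the pair, so the theorem of [JSS] is false at $q=0$.

**Sources of ideas.** Section 2 adapts the classical module-theoretic view of commuting operators, as in Mumford [Mu]. Mapping a centralizer into a one-variable ring and applying Lüroth's theorem follows Bergman [Be] and Makar-Limanov [ML]. The conjugations used here are Darboux transformations, the "transference" of Burchnall and Chaundy [BC]. The proofs use only textbook algebra.

## 2. The eliminant as a characteristic polynomial

Let $R$ be a commutative domain and $S=R[D;\sigma,\delta]$. For now $\sigma$ need not be injective. Let $P,Q\in S$ commute and have orders $m,n\geq 1$, and assume that $p_m$ is a unit.

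Make $S$ an $R[\lambda]$-module by $(a\lambda^i)\cdot G=aGP^i$. The element $D^jP^i$ has order $j+mi$, and its leading coefficient is a unit. So the entries of the column $\mathbf e=(1,D,\dots,D^{m-1})^{\mathsf T}$ form an $R[\lambda]$-basis of $S$.

Right multiplication by $Q$ is $R[\lambda]$-linear. Define the matrix $M$ over $R[\lambda]$ and the polynomial $\chi$ by
$$\mathbf eQ=M\cdot\mathbf e,\qquad \chi(\lambda,\mu)=\det(\mu I-M).$$
Constants are central in $S$. So for a polynomial $g$ with constant coefficients we have $\mathbf e\,g(P,Q)=g(\lambda,M)\cdot \mathbf e$, and therefore
$$g(P,Q)=0\iff g(\lambda,M)=0.\tag{2}$$

**Lemma 1.** $\Delta=(-1)^{m(n+1)}\prod_{k=0}^{n-1}\sigma^k(p_m)\cdot\chi$.

*Proof.* Split the columns of the eliminant matrix into the first $m$ and the last $n$. The matrix becomes
$$\begin{pmatrix}U_1&U_2\\ V_1-\mu I&V_2\end{pmatrix},$$
where the $U_i,V_i$ have entries in $R[\lambda]$. The $n\times n$ block $U_2$ is lower triangular with diagonal entries $\sigma^k(p_m)$, so it is invertible.

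Put $\mathbf e'=(D^m,\dots,D^{m+n-1})^{\mathsf T}$. By the definition of the rows,
$$U_1\cdot\mathbf e+U_2\cdot\mathbf e'=0,\qquad V_1\cdot\mathbf e+V_2\cdot\mathbf e'=\mathbf eQ .$$
Hence $M=V_1-V_2U_2^{-1}U_1$. Interchanging the column blocks and taking the Schur complement gives $\Delta=(-1)^{mn}\det U_2\,\det(M-\mu I)$. ∎

A superscript $\sigma$ or $\delta$ will mean that the map is applied to all coefficients in $R$.

**Lemma 2.** *Suppose $T\in S$ satisfies $Ta=\sigma(a)T$ for all $a\in R$, and $T\mathbf e=\Gamma\cdot\mathbf e$ with $\det\Gamma\neq0$. Then $\chi^\sigma=\chi$.*

*Proof.* The identity $(T\mathbf e)Q=T(\mathbf eQ)$ reads $\Gamma M=M^\sigma\Gamma$. So $M$ and $M^\sigma$ are conjugate over the fraction field of $R[\lambda]$. ∎

### Proof of Theorem A

Take $R=F$. Orders add under multiplication, so $S$ is a domain. We first show that $\chi\in C[\lambda,\mu]$.

*Suppose $\sigma\neq\mathrm{id}$.* Choose $x\in F$ with $\sigma x\ne x$, and put
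$$T=Dx-xD=(\sigma x-x)D+\delta x.\tag{3}$$
Then $T$ has order one, and
$$Ta=(\sigma(a)D+\delta a)x-x(\sigma(a)D+\delta a)=\sigma(a)T.$$
The $F[\lambda]$-span of the entries of $T\mathbf e$ contains the elements $TD^jP^i$ with $j<m$, which have all orders $\ge1$. So this span has codimension at most one over $F$, and hence rank $m$ over $F[\lambda]$. Lemma 2 gives $\chi^\sigma=\chi$. From $\delta(xa)=\delta(ax)$ we get $(\sigma x-x)\delta a=(\sigma a-a)\delta x$. Hence also $\chi^\delta=0$.

*Suppose $\sigma=\mathrm{id}$.* Write $D\mathbf e=\Gamma\cdot\mathbf e$. The identity $(D\mathbf e)Q=D(\mathbf eQ)$ gives $M^\delta=\Gamma M-M\Gamma$. By Jacobi's formula,
$$\chi^\delta=-\operatorname{tr}\big(\operatorname{adj}(\mu I-M)(\Gamma M-M\Gamma)\big)=0,$$
because the adjugate commutes with $M$.

Thus $\chi\in C[\lambda,\mu]$ in both cases. By Cayley–Hamilton and (2), $\chi(P,Q)=0$. As $S$ is a domain, some irreducible factor $f\in C[\lambda,\mu]$ of $\chi$, which we may take monic in $\mu$, satisfies $f(P,Q)=0$.

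Suppose $g(P,Q)=0$ and $f\nmid g$. Then the ideal $(f,g)$ contains a nonzero polynomial in $\lambda$ alone. This is impossible because $\operatorname{ord}P>0$. So $f$ generates the ideal of relations.

By (2), every eigenvalue of $M$ is a root of $f$, and $f$ is irreducible over $C(\lambda)$. Hence $\chi=f^r$ with $r\deg_\mu f=m$, and Lemma 1 gives the formula for $\Delta$. Exchanging $P$ and $Q$ in Lemma 1 shows that $\deg_\lambda\Delta=n$, so $r\deg_\lambda f=n$. ∎

**Lemma 3.** *In Theorem A, let $F=K(X)$, with $\sigma,\delta$ being $K$-linear. If $P,Q$ are algebraically dependent over $K$, then $f\in K[\lambda,\mu]$. In particular, $Q$ is integral over $K[P]$.*

*Proof.* Some irreducible $g\in K[\lambda,\mu]$ annihilates $(P,Q)$. By Gauss's lemma, $g$ is irreducible over $K(X)$, hence over $C$. So $g=\gamma f$ with $\gamma\in C^*$. Since $f$ is monic in $\mu$, we get $\gamma\in K$. ∎

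### Proof of Corollary A′

Embed $H_K(q)$ in $K(X)[D;\sigma,\delta]$. The field $C$ is the fixed field of $X\mapsto qX$ if $q\ne1$, and the kernel of $d/dX$ if $q=1$. So $C=K$ for free $q$, and $C=K(X^\ell)$ for torsion $q$.

Success of the method implies algebraic dependence. The rest of part 1 follows from Theorem A and Lemma 3.

For part 2, rescale $f^r$ to a primitive polynomial over $K[X^\ell]$. By Bézout's identity it stays primitive over $K[X]$. By (1), it is the primitive part of $\Delta$ up to a scalar. ∎

## 3. Rationality

### 3.1. A symbol map adapted to $P$

The key step is to map the relevant elements into a rational function field while keeping $P$ non-constant.

**Proposition 4.** *Let $\sigma$ be a $K$-endomorphism of $K(X)$, possibly the identity, such that $\sigma(X)$ has a fixed point in $\mathbb P^1(K)$. Let $P\in K(X)[T;\sigma]$ with $P\notin K$. Then there are a $K$-subalgebra $\mathcal O$ and a $K$-algebra homomorphism $\varepsilon:\mathcal O\to K(z)$ such that:*

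1. *$\mathcal O$ contains every element that commutes with $P$ and is integral over $K[P]$;*
2. *$\varepsilon(P)\notin K$.*

*Proof.* Write $P=\sum a_jT^j$. If $a_0\notin K$, let $\mathcal O$ be the whole ring and put $\varepsilon(\sum g_jT^j)=g_0(z)$. Assume from now on that $a_0\in K$.

Let $\nu$ be the order of vanishing at the fixed point, and let $\pi\in K(X)$ have $\nu(\pi)=1$. The residue field of $\nu$ is $K$. Since the point is fixed, $\nu(\sigma a)=e\,\nu(a)$ for all $a$, where $e=\nu(\sigma\pi)\ge1$. Put
$$[j]=1+e+\dots+e^{j-1},\qquad [0]=0,\qquad \rho=\min_{j\ge1,\ a_j\ne0}\frac{\nu(a_j)}{[j]} .$$
For $G=\sum g_jT^j\neq0$, define a strictly increasing function on $\mathbb R$ by
$$\phi_G(s)=\min_{j:\,g_j\neq0}\big(\nu(g_j)-\rho[j]+e^js\big),$$
and put $\phi_0=+\infty$. Clearly $\phi_{G+G'}\ge\min(\phi_G,\phi_{G'})$. We claim that for nonzero $G,G'$,
$$\phi_{GG'}=\phi_G\circ\phi_{G'}.\tag{4}$$

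For monomials, (4) follows from $gT^j\,g'T^k=g\,\sigma^j(g')T^{j+k}$ and $[j+k]=[j]+e^j[k]$.

In general, fix $s$ and put $s'=\phi_{G'}(s)$. Let $k_0$ and $j_0$ be the largest indices attaining the minima that define $\phi_{G'}(s)$ and $\phi_G(s')$, respectively. The product of the $j$-th term of $G$ and the $k$-th term of $G'$ has $\phi$-value at least $\phi_G(s')$ at $s$. Equality holds for $(j_0,k_0)$. By strict monotonicity, equality forces $j\le j_0$ and $k\le k_0$. So exactly one summand of the coefficient of $T^{j_0+k_0}$ attains the bound, and it cannot cancel. This proves (4).

By (4) and monotonicity,
$$\mathcal O=\{G:\phi_G(0)\ge0\}$$
is a subalgebra, and $\mathfrak m=\{G:\phi_G(0)>0\}$ is a two-sided ideal of $\mathcal O$.

The quotient $\mathcal O/\mathfrak m$ is graded by degree in $T$. Its component of degree $j$ has dimension one over $K$ if $\rho[j]\in\mathbb Z$, and is zero otherwise. Let $d$ be the least positive integer with $\rho[d]\in\mathbb Z$; it exists by the definition of $\rho$. Since
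$$\rho[j+d]-\rho[j]=e^j\rho[d]\in\mathbb Z,$$
we have $\rho[j]\in\mathbb Z$ exactly when $d\mid j$. The element $Z=\pi^{\rho[d]}T^d$ satisfies $\phi_{Z^k}(0)=0$ for all $k$, by (4). Therefore $\mathcal O/\mathfrak m=K[z]$, where $z$ is the class of $Z$. Let $\varepsilon$ be the quotient map.

Because $a_0\in K$, the choice of $\rho$ gives $P\in\mathcal O$. Some term $a_jT^j$ with $j\ge1$ lies outside $\mathfrak m$, so $\varepsilon(P)\notin K$.

Finally, let $G$ commute with $P$ and satisfy $G^N=\sum_{k<N}G^kb_k(P)$ with $b_k\in K[\lambda]$. Suppose $\phi_G(0)<0$. By (4), the numbers $s_k=\phi_{G^k}(0)$ strictly decrease. As $b_k(P)\in\mathcal O$, we get
$$\phi_{G^kb_k(P)}(0)\ge s_k>s_N\qquad(k<N).$$
This contradicts the equation for $G^N$. Hence $G\in\mathcal O$. ∎

### 3.2. From rational functions to polynomials

**Lemma 5.** *Let $\mathcal A\ne K$ be a $K$-subalgebra of $K(z)$, with fraction field $E$. Let $d:\mathcal A\setminus\{0\}\to\mathbb Z_{\ge0}$, with $d(0)=-\infty$, satisfy:*

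- *$d(ab)=d(a)+d(b)$ and $d(a+b)\le\max(d(a),d(b))$;*
- *if $d(a)=d(b)\geq 0$, then $d(a-\kappa b)<d(a)$ for some $\kappa\in K$.*

*Then there are $t\in E$ and $0\neq c\in K[t]$ with $E=K(t)$ and $cK[t]\subseteq\mathcal A\subseteq K[t]$.*

*Proof.* The elements with $d=0$ are exactly the nonzero scalars. So $-d$ extends to a nontrivial valuation of $E$, trivial on $K$, with residue field $K$. By Lüroth's theorem $E=K(t)$. Since the valuation has residue field $K$, we may choose $t$ so that it is the place $t=\infty$.

Let $\mathcal A_0\subseteq\mathcal A$ be any finitely generated subalgebra with fraction field $E$. Let $\Sigma$ be the nonempty set of places at which some element of $\mathcal A_0$ has a pole. The integral closure $\widetilde{\mathcal A}_0$ consists of the functions with no poles outside $\Sigma$. It is a finite $\mathcal A_0$-module, so $c\widetilde{\mathcal A}_0\subseteq\mathcal A_0$ for some nonzero $c\in\mathcal A_0$.

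Suppose $\Sigma$ contained the place of an irreducible polynomial $w(t)$. Then $cw^{-k}\in\mathcal A$ for all $k$, and $d(cw^{-k})<0$ for large $k$, a contradiction. So $\Sigma=\{\infty\}$ and $\widetilde{\mathcal A}_0=K[t]$. Every element of $\mathcal A$ lies in some such $\mathcal A_0$, and the lemma follows. ∎

### 3.3. Proof of Theorem B

**Step 1: every $G\in\mathcal A$ is integral over $K[P]$.** If $\operatorname{ord}G\geq1$, this is Lemma 3.

If $G\in K(X)$, write a nontrivial relation as $\sum_i b_i(G)P^i=0$. Comparing orders gives $b_i(G)=0$ for all $i$. So $G$ is algebraic over $K$, and therefore $G\in K$.

**Step 2: there is a homomorphism $\varepsilon:\mathcal A\to K(z)$ with $\varepsilon(P)\notin K$.** By Step 1 and Proposition 4, it suffices to embed $\mathcal A$ in a ring of the kind considered in that proposition.

In case (I), the element $T$ of (3) gives $S=K(X)[T;\sigma]$. In case (II) with $h=0$, we have $S=K(X)[D;\mathrm{id}]$.

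In case (II) with $h\neq0$, translate $X$ so that $h=Xh_1(X)$. Consider $K(\theta)[T;\tau]$ with $\tau(\theta)=\theta-1$. This map fixes $\infty$, and $\theta T-T\theta=T$. So
$$X\mapsto T,\qquad D\mapsto h_1(T)\theta$$
defines a homomorphism on $K[X][D;\mathrm{id},\delta]$. It sends $a(X)D^j$ to $a(T)h_1(T)^j\theta^j$ plus terms of lower degree in $\theta$, so it is injective.

**Step 3: $\varepsilon$ is injective.** Let $0\ne G\in\mathcal A$. Since $S$ is a domain, there is a relation $\sum_k b_k(P)G^k=0$ with $b_0\neq0$. If $\varepsilon(G)=0$, then $b_0(\varepsilon(P))=0$. This is impossible, since $\varepsilon(P)$ is transcendental over $K$.

In particular, $\mathcal A$ is commutative, and any two of its elements are algebraically dependent.

**Step 4: $d=\operatorname{ord}$ satisfies the hypotheses of Lemma 5.** Only the second hypothesis needs proof. Let $G_1,G_2\in\mathcal A$ have the same order $N$. If $N=0$, both are scalars by Step 1.

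If $N>0$, let $g$ be the top homogeneous part, of degree $k$, of a nontrivial relation between $G_1$ and $G_2$ over $K$. Then $\operatorname{ord}g(G_1,G_2)<kN$. Factor $g$ into linear forms over $\bar K$. Orders add in $\bar K\otimes_KS=\bar K(X)[D;\sigma,\delta]$, so some nontrivial $\bar K$-linear combination of $G_1,G_2$ has order less than $N$. The ratio of their leading coefficients therefore lies in $\bar K\cap K(X)=K$, as required.

**Step 5: conjugation.** By the division algorithm, every left ideal of $S$ is principal. So $S$ is a left Ore domain and has a division ring of fractions $\mathcal D$, which contains the fraction field of $\mathcal A$. Lemma 5 gives $t\in\mathcal D$ and $c\neq0$ with
$$cK[t]\subseteq\mathcal A\subseteq K[t].$$
Define $u_G$ by $G=u_G(t)$.

The set $I=\sum_{k\ge0}S\,ct^k$ is a nonzero left ideal of $S$, say $I=SW$. Since $It\subseteq I$, we have $Wt=LW$ for some $L\in S$. Hence $WG=u_G(L)W$ for all $G\in\mathcal A$. Taking $G=P$ shows that $\operatorname{ord}L\geq1$. ∎

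### Proof of Corollary B′

Apply Theorem B(I) to $\mathcal A=K[P,Q]$, and put $u=u_P$, $v=u_Q$. Then $f$ generates the ideal of relations of $(u,v)$, and $K(u,v)=K(t)$. Hence
$$\deg_\mu f=[K(t):K(u)]=\deg u .$$
Theorem A, applied to the commutative ring $K[t]$, now shows that $\operatorname{Res}_t(u-\lambda,v-\mu)$ is a nonzero scalar multiple of $f$. Also $m=\deg u\cdot\operatorname{ord}L$, so $r=\operatorname{ord}L$. Substituting in (1) gives the formula.

Conversely, for any non-constant $u,v\in K[t]$, the pair $u(D),v(D)$ has the curve parametrized by $(u,v)$. ∎

**Remark.** The proof yields a rational parametrization of the curve without computing a determinant, namely $(\varepsilon(P),\varepsilon(Q))$. For instance, in $H_K(q)$ the first case of Proposition 4 is the substitution $X\mapsto z$, $D\mapsto1/((1-q)z)$. It parametrizes the curve whenever the image of $P$ is non-constant.

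## 4. Proof of Theorem C

Write $H=H_K(q)$, and let $H$ act on $K[z]$ by
$$X\cdot z^i=z^{i+1},\qquad D\cdot z^i=\{i\}z^{i-1},\qquad D\cdot 1=0.$$
Let $V_N$ be the space of polynomials of degree less than $N$, so that $V_N=\ker D^N$. The polynomial $(\sum_j l_j(X)D^j)\cdot z^i$ equals $\{1\}\cdots\{i\}\,l_i(z)$ plus terms involving only $l_0,\dots,l_{i-1}$. Solving this triangular system gives:

> $(*)$ Restriction to $V_N$ is a bijection from $\{G\in H:\operatorname{ord}G<N\}$ onto $\operatorname{Hom}_K(V_N,K[z])$. Consequently the annihilator of $V_N$ in $H$ is $HD^N$, and the action on $K[z]$ is faithful.

Statement $(*)$ uses only that $\{i\}\neq0$ for $i\ge1$, so it also holds for $q=0$.

**Every centralizer embeds in $K[t]$.** If $P$ has positive order, its centralizer satisfies the hypotheses of Theorem B(I). Indeed, commuting elements of positive order are algebraically dependent with $P$ by Corollary A′.

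It remains to consider elements of order zero. If $a\in K[X]$ commutes with an element of order $j\geq 1$, then $a(q^jX)=a(X)$, so $a\in K$. This completes the check above. It also shows that the centralizer of a non-scalar element of order zero is $K[X]$.

**Every subalgebra occurs.** Let $\mathcal B\ne K$ be a subalgebra of $K[t]$. By Lemma 5 with $d=\deg$, we may assume, up to isomorphism, that $cK[t]\subseteq\mathcal B$ for some $c$ of degree $N\ge1$. Put $k=\dim\mathcal B/cK[t]$. Choose a linear isomorphism $K[t]/cK[t]\to V_N$ that takes $\mathcal B/cK[t]$ onto $V_k$.

By $(*)$, there is $L_0\in H$ of order less than $N$ that preserves $V_N$ and acts on it as multiplication by $t$, under this identification. Put
$$L=L_0+XD^N,\qquad Y=D^kLD^{-k}\in\mathcal D .$$
The element $L$ acts on $V_N$ as $L_0$ does. For $g\in K[t]$, statement $(*)$ gives
$$g(Y)\in H\iff D^kg(L)\in HD^k\iff g(L)V_k\subseteq V_k\iff g\mathcal B\subseteq\mathcal B\iff g\in\mathcal B .$$
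Since $Y$ is transcendental over $K$, we obtain $K[Y]\cap H\cong\mathcal B$.

Let $P=c(Y)\in H$, which has order $N^2$, and let $\mathcal A$ be its centralizer in $H$. Clearly $K[Y]\cap H\subseteq\mathcal A$. We prove the reverse inclusion.

By Theorem B, $\mathcal A\subseteq K[s]$ with $s=W^{-1}L'W$, where $W,L'\in S=K(X)[D;\sigma,\delta]$ and $\operatorname{ord}L'\ge1$. Both $c(Y)$ and $Yc(Y)$ lie in $\mathcal A$. So $Y$ lies in $K(s)$ and is integral over $K[s]$. Hence $Y=w(s)$ for a polynomial $w$, that is,
$$WD^k\,L=w(L')\,WD^k.\tag{5}$$

For $0\ne G\in S$, let $\beta(G)\in\mathbb Z^2$ be the pair formed by the order of $G$ and the degree in $X$ of its leading coefficient. Since $\sigma$ preserves degrees, $\beta$ is additive on products. So (5) gives
$$(N,1)=\beta(L)=\deg w\cdot\beta(L').$$
Thus $\deg w=1$ and $K[s]=K[Y]$. Therefore $\mathcal A=K[Y]\cap H\cong\mathcal B$. ∎

## 5. Proof of Theorem D

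Now $H=H_K(0)$, so $\sigma(a)=a(0)$ and $\delta(a)=(a-a(0))/X$. Comparing the coefficients of $D^{m+n}$ in $PQ=QP$ gives $p_m(X)q_n(0)=q_n(X)p_m(0)$. Hence
$$p_m(0)=0\iff q_n(0)=0.\tag{6}$$

We use the faithful action on $K[z]$ from Section 4. For a Laurent polynomial, $\deg$ denotes the highest exponent. For $i\ge\operatorname{ord}G$ we have $G\cdot z^i=\varepsilon_0(G)z^i$. This has two consequences:

- if $\varepsilon_0(G)=0$, then $G$ has finite rank;
- otherwise $\deg(G\cdot y)=\deg y+\deg\varepsilon_0(G)$ for all $y\in K[z]$ of sufficiently large degree.

### Part (a)

Let $\mathcal B=\varepsilon_0(K[P,Q])$. We claim that $\mathcal B$ embeds in $K[t]$. This is clear if $\mathcal B\subseteq K[z^{-1}]$. Otherwise choose $G\in K[P,Q]$ with $\deg\varepsilon_0(G)>0$. Then all finite-dimensional $G$-stable subspaces of $K[z]$ lie in one fixed $V_N$.

Suppose $G'\in K[P,Q]$ has $\varepsilon_0(G')\neq0$ of negative degree. For each $k\geq 1$, the kernel of $G'^k$ is finite-dimensional and $G$-stable. Its dimension is at least $k$, because $G'^k$ maps $V_i$ into $V_{i-k}$ for large $i$. Taking $k>N$ gives a contradiction. So $\deg\ge0$ on $\mathcal B\setminus\{0\}$, and Lemma 5 proves the claim.

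Consequently $f(\varepsilon_0(P),\varepsilon_0(Q))=0$ for some irreducible $f$ defining a polynomial curve. (If $\mathcal B=K$, take $f=\lambda-\varepsilon_0(P)$.) The operator $f(P,Q)$ has finite rank, and its image is $P$-stable. Let $g$ be the characteristic polynomial of $P$ on that image. Then $g(P)f(P,Q)=0$.

### Part (b)

Extend $\sigma$ and $\delta$, by the same formulas, to the local ring $R=K[X]_{(X)}$. There $p_m$ is a unit, so Lemmas 1 and 2 apply.

The element $T=1-XD$ satisfies $Ta=a(0)T=\sigma(a)T$. Its matrix $\Gamma$ is congruent to $I$ modulo $X$, so $\det\Gamma\ne0$. By Lemma 2, $\chi=\chi^\sigma\in K[\lambda,\mu]$.

Since $R[D;\sigma,\delta]$ is a free $R[\lambda]$-module, part (a) implies $f(P,Q)=0$. By (2), $f(\lambda,M)=0$. So every irreducible factor of $\chi$ is proportional to $f$, and after rescaling $\chi=f^r$. Lemma 1 gives the formula for $\Delta$. By (6) we may also exchange $P$ and $Q$, which gives $r\deg_\lambda f=n$.

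### Part (c)

By (6), $\sigma(p_m)=\sigma(q_n)=0$.

*Case $n\ge2$.* The only possibly nonzero entries in the last column of the eliminant matrix are $\sigma^{n-1}(p_m)$ and $\sigma^{m-1}(q_n)$. Both vanish, so $\Delta=0$.

*Case $m>n=1$.* For $l<m$, the element $D^lQ$ has order at most $\max(1,l)<m$. So right multiplication by $Q$ preserves the free left $K[X]$-module with basis $1,D,\dots,D^{m-1}$. Let $\psi\in K[X][\mu]$ be its characteristic polynomial. Expanding along the last column gives $\Delta=\pm p_m(X)\,\psi$. Thus the $\Delta_i$ lie in $K[\mu]$ and are not all zero.

If $\varepsilon_0(Q)\notin K$, then $Q$ is transcendental over $K$, and no nonzero $\Delta_i$ annihilates it.

If $\varepsilon_0(Q)\in K$, then $Q$ is a scalar plus an operator of finite rank, so it is algebraic over $K$. The roots of $\psi$ are then algebraic over $K$, which forces $\psi\in K[\mu]$. Cayley–Hamilton, applied to the vector $1$, gives $\psi(Q)=0$. So the method succeeds.

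*Case $m=n=1$.* The terms of order zero in $PQ=QP$ give $p_1(q_0-q_0(0))=q_1(p_0-p_0(0))$. Hence
$$\Delta=(p_0-\lambda)q_1-(q_0-\mu)p_1=p_1(X)\big(\mu-q_0(0)\big)-q_1(X)\big(\lambda-p_0(0)\big).$$
The $\Delta_i$ have degree at most one and are not all zero. So success implies that $1,P,Q$ are linearly dependent. Conversely, if $Q=\kappa P+\gamma$ with $\kappa,\gamma\in K$, then $\Delta=p_1(X)(\mu-\kappa\lambda-\gamma)$, and the method succeeds. ∎

## References

- [Be] G. M. Bergman, *Centralizers in free associative algebras*, Trans. Amer. Math. Soc. 137 (1969).
- [BC] J. L. Burchnall, T. W. Chaundy, *Commutative ordinary differential operators*, Proc. London Math. Soc. (2) 21 (1923), 420–440; Proc. Roy. Soc. London A 118 (1928), 557–583.
- [BS] J. P. Bell, L. W. Small, *Centralizers in domains of Gelfand–Kirillov dimension 2*, Bull. London Math. Soc. 36 (2004).
- [Di] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968).
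- [HS] L. Hellström, S. Silvestrov, *Commuting Elements in $q$-Deformed Heisenberg Algebras*, World Scientific, 2000.
- [JSS] M. de Jeu, C. Svensson, S. Silvestrov, *Algebraic curves for commuting elements in the $q$-deformed Heisenberg algebra*, J. Algebra 321 (2009); arXiv:0710.2748.
- [La] D. Larsson, *Burchnall–Chaundy theory, Ore extensions and $\sigma$-differential operators*, J. Algebra Appl. 13 (2014).
- [Ma] V. Mazorchuk, *A note on centralizers in $q$-deformed Heisenberg algebras*, Algebra Montpellier Announcements (2001).
- [ML] L. Makar-Limanov, *Centralizers in the quantum plane algebra*, in Studies in Lie Theory, Progr. Math. 243, Birkhäuser, 2006.
- [Mu] D. Mumford, *An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg–de Vries equation and related non-linear equations*, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977).
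- [PRZ] E. Previato, S. L. Rueda, M.-A. Zurro, *Commuting ordinary differential operators and the Dixmier test*, arXiv:1902.01361.
- [Ri] J. Richter, *Burchnall–Chaundy theory for Ore extensions*, arXiv:1309.4415.
- [RS1] J. Richter, S. Silvestrov, *On algebraic curves for commuting elements in $q$-Heisenberg algebras*, J. Gen. Lie Theory Appl. 3 (2009), 321–328.
- [RS2] J. Richter, S. Silvestrov, *Burchnall–Chaundy annihilating polynomials for commuting elements in Ore extension rings*, J. Phys. Conf. Ser. 346 (2012).
- [RS3] J. Richter, S. Silvestrov, *Centralizers in Ore extensions of polynomial rings*, arXiv:1308.3430.
- [SSJ] S. Silvestrov, C. Svensson, M. de Jeu, *Algebraic dependence of commuting elements in algebras*, arXiv:0710.3250.
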